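\documentclass[12pt]{iopart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{c}}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill\rule{1ex}{1ex}\medskip}
\begin{document}

\title[Upper bounds on spin-glass transition temperatures]
{Rigorous upper bounds on spin-glass transition temperatures
in three-dimensional $\pm J$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spin-glass correlations of the three-dimensional $\pm J$ models
decay exponentially for $T\ge 2$ (Ising), $T\ge 1.76$ (XY) and $T\ge 1.37$
(Heisenberg). The same holds for the chiral-glass correlations.
The Ising bound replaces an earlier value of about $3.3$.
The other two are, to our knowledge, the first that lie below the Curie
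temperatures of the pure ferromagnets.
For Ising spins on any graph we show that the mean squared correlation is at
most a sum over self-avoiding walks with weight $\tanh^2(J/T)$ per step.
The existence of the transitions and their proposed weak universality
are not settled here.
\end{abstract}

\section{Introduction}

Spin glasses have been studied for half a century, and the nearest-neighbour
random-bond model remains their standard description.
Two basic questions concern this model in three dimensions.
At what temperature does a spin-glass (SG) transition occur, and how does it
depend on the number of spin components?
Almost all that is known about them comes from simulations.

Nakamura, Endoh and Yamamoto \cite{ney} applied the nonequilibrium relaxation
method to the $\pm J$ Ising, XY and Heisenberg models.
They estimated $T_\mathrm{sg}=1.17(4)$, $0.43(3)$ and $0.20(2)$, respectively,
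and proposed a weak universality with $\gamma/\nu\sim 2.4$.
Later equilibrium simulations of the Ising model gave
$T_\mathrm{sg}=1.1019(29)$ and $\gamma/\nu=2.3900(36)$ \cite{janus}.
The vector models are still debated.
Some studies favour a single transition \cite{leeyoung,fernandez}, while others
find a chiral-glass (CG) transition above the SG transition
\cite{obuchi,ogawa}.

Much less has been proved.
Pei \cite{peimk} established SG order on the Migdal--Kadanoff lattice, but the
problem is open on the cubic lattice.
There one can only prove that no transition occurs above some temperature.
Even this is difficult, because a large sample contains large unfrustrated
regions.
An argument that ignores the signs of the bonds also applies to the
ferromagnet.
It therefore cannot pass the Curie temperature, whose numerical values are
$4.51$, $2.20$ and $1.44$ in the three models \cite{deng}.
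Newman \cite{newman} reached this limit in the Ising model, and Ginibre's
inequality \cite{ginibre} reaches it in the XY model.

Further progress requires an average over the signs.
De Santis and Gandolfi \cite{desantis} took this average in the random-cluster
representation.
Fr\"ohlich and Zegarlinski \cite{fz} used mean-square estimates to treat Ising
and vector spins at sufficiently high temperatures.
Pei \cite{pei} recently derived an explicit Ising result from their cavity
inequality.
In $d$ dimensions the SG susceptibility is bounded up to
$1/T\approx 0.741/\sqrt{2d}$, which gives $T\approx 3.3$ for $d=3$.
This is the best earlier bound known to us.
We know of no explicit bound below the Curie temperature for the XY or the
Heisenberg model.

We improve the rigorous bound in all three models.
For Ising spins we obtain an SG counterpart of Fisher's self-avoiding-walk
bound for ferromagnets \cite{fisher}, with $\tanh(J/T)$ replaced by its square.
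It shows that the Bethe-lattice transition temperature \cite{ccst} is an upper
bound on every graph of the same maximal degree.
It also raises the constant $0.741$ to the optimal value $1$.
The proof pins spins along a walk, as in the method of Weitz \cite{weitz}, and
applies the Efron--Stein inequality \cite{efron} at each step.
Percolation bounds with the same squared weight are known on the Nishimori line
\cite{abbe,polyanskiy}, but they do not cover symmetric bonds.
For vector spins we build on the cavity inequality of \cite{fz,pei}.
We close it on products of inner products of spins, and we strengthen it by
using the thermal fluctuations of the neighbours.

These results advance what is proved, and they do not compete with the
numerical estimates.
They give no lower bound on $T_\mathrm{sg}$ and no value of $\gamma/\nu$.

\Sref{sec:model} defines the models and derives two one-step inequalities.
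In \sref{sec:results} we iterate them for the Ising, the Heisenberg and the XY
model, and then examine the sharpness of the Ising bound.
A summary follows in \sref{sec:summary}.

\section{Model and Method - Pinning and removal of spins}
\label{sec:model}

We consider the Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}\,\vS_i\cdot\vS_j .
\end{equation}
The spins are unit vectors with $n=1$ (Ising), $n=2$ (XY) or $n=3$ (Heisenberg)
components.
The bonds are independent and equal $\pm1$ with equal probability.
We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average and
$\av{\cdots}$ for the average over bonds.

A \emph{cubic lattice} means one of two things.
It is a finite subset of $\mathbf{Z}^3$ with all its nearest-neighbour bonds,
or a finite periodic lattice whose nonzero periods all have $\ell^1$ length at
least four.
Free, periodic and skewed periodic boundary conditions are thus included.
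Such a lattice has no triangles.
The number of sites is $N$ and the graph distance is $|i-j|$.

The equilibrium susceptibilities are
\begin{equation}
\chi_\mathrm{sg}=\frac1N\sum_{i,j}\av{\langle\vS_i\cdot\vS_j\rangle^2},
\qquad
\chi_\mathrm{cg}=\frac1{3N}\sum_{P,Q}\av{\langle C_PC_Q\rangle^2}.
\label{eq:chi}
\end{equation}
Their summands are called the SG and the CG correlations.
The chiralities are those of \cite{ney}.
In the Heisenberg model $P$ is a row of three consecutive sites and $C_P$ is the
triple product of their spins.
In the XY model $\vS_i=(\cos\theta_i,\sin\theta_i)$, $P$ is a plaquette, and
$C_P=2^{-3/2}\sum J_{ij}\sin(\theta_j-\theta_i)$ is summed around $P$.
We define $T_\mathrm{sg}$ as the infimum of those $T_0\ge0$ for which
$\chi_\mathrm{sg}$ is bounded uniformly in the lattice at each $T>T_0$.
The definition of $T_\mathrm{cg}$ is analogous.

The first tool is for Ising spins $\sigma_i=\pm1$, and it holds in a wider
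setting.
The graph may be any finite simple graph.
The bonds $J_e$ may have any independent symmetric distributions.
Arbitrary nonrandom fields $-\sum_ih_i\sigma_i$ may be added to ${\cal H}$.

Let $f$ be a bounded function of the bonds.
For a set $F$ of bonds let $f^F$ be $f$ with the signs of these bonds reversed,
and put $D_Ff=(f-f^F)/2$.
We use the Efron--Stein inequality in the form
\begin{equation}
\av{(D_Ff)^2}\le\sum_{e\in F}\av{(D_ef)^2}.
\label{eq:es}
\end{equation}
To verify it, write $J_e=\epsilon_e|J_e|$ with independent fair signs, fix the
moduli, and expand $f=\sum_Xf_X\prod_{e\in X}\epsilon_e$.
The terms are orthogonal.
The operator $D_F$ keeps the terms with $|X\cap F|$ odd, and $D_e$ keeps those
with $e\in X$.
Every term on the left of \eref{eq:es} thus appears at least once on the right.

Fix a site $j$, and let $\omega=(v_0,\dots,v_l)$ be a self-avoiding walk.
Let $f_\omega^\pm$ be the thermal average of $\sigma_j$ under the condition
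$\sigma_{v_0}=\cdots=\sigma_{v_{l-1}}=1$, $\sigma_{v_l}=\pm1$.
The influence of the last spin is
\begin{equation}
O_\omega=(f_\omega^+-f_\omega^-)/2 .
\end{equation}
We write $\omega w$ for the walk extended by a site $w$, and set
\begin{equation}
x_e=\av{\tanh^2\beta J_e},\qquad y=\frac14\tanh^22\beta .
\end{equation}

\begin{lemma}[pinning]
\label{lem:pin}
Suppose that $\omega$ ends at $v$ and does not visit $j$.
Let $W$ be the set of neighbours of $v$ that are not on $\omega$. Then
\begin{equation}
\av{O_\omega^2}\le\sum_{w\in W}x_{vw}\av{O_{\omega w}^2}.
\label{eq:pin}
\end{equation}
If all bonds are $\pm1$ and $\cosh4\beta\le5$, then $x_{vw}$ may be replaced by
$y$ for every $w$ that has a neighbour on $\omega$ other than $v$.
\end{lemma}

\pf
The conditional distribution of the free spins contains $\sigma_v$ only through
the products $J_{vw}\sigma_v$ with $w\in W$.
Reversing $\sigma_v$ is therefore the same as reversing the bonds in
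$F=\{vw:w\in W\}$.
Hence $O_\omega=D_Ff^+_\omega$, and \eref{eq:es} gives
\begin{equation}
\av{O_\omega^2}\le\sum_{w\in W}\av{(D_{vw}f_\omega^+)^2}.
\label{eq:star}
\end{equation}

Fix $w\in W$, and let $E_w$ be the set of bonds between $w$ and the sites of
$\omega$.
Conditioning also on $\sigma_w$, we find
\begin{equation}
f_\omega^+=\frac{f^+_{\omega w}+f^-_{\omega w}}{2}
+O_{\omega w}\tanh\Big(H_0+\beta\sum_{e\in E_w}J_e\Big).
\end{equation}
Here $\tanh H_0$ is the average of $\sigma_w$ when the spins on $\omega$ are
pinned to $1$ and the bonds in $E_w$ are omitted.
So $H_0$ does not depend on these bonds.
Neither do $f^\pm_{\omega w}$, in which both ends of these bonds are pinned.
It follows that
\begin{equation}
D_{vw}f_\omega^+=O_{\omega w}\,R(H),\qquad
R(H)=\frac{\sinh2\beta J_{vw}}{\cosh2H+\cosh2\beta J_{vw}},
\end{equation}
where $H=H_0+\beta\sum_{e\in E_w,\,e\ne vw}J_e$.
We have $R(H)^2\le R(0)^2=\tanh^2\beta J_{vw}$, and $O_{\omega w}$ is
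independent of $J_{vw}$.
Inserting this in \eref{eq:star} proves \eref{eq:pin}.

Now let the bonds be $\pm1$, and let $E_w$ contain a second bond $e'$.
Write $H=H_1+\beta J_{e'}$.
Since $O_{\omega w}$ and $H_1$ do not depend on $J_{e'}$, we average over this
bond first.
With $s=\cosh2H_1\ge1$ and $C=\cosh4\beta$ we obtain
\begin{equation}
\frac{R(H_1+\beta)^2+R(H_1-\beta)^2}{2}
=\frac{(Cs+1)\sinh^22\beta}{(s+1)(s+C)^2}.
\end{equation}
Because $Cs+1\ge s+C$ and $s+1\ge2$, the logarithmic derivative of the right
side with respect to $s$ satisfies
\begin{equation}
\frac{C-1}{(Cs+1)(s+1)}-\frac{2}{s+C}\le\frac{C-5}{2(s+C)}\le0 .
\end{equation}
The maximum is therefore attained at $s=1$, where the value is $y$.
\epf

This argument is special to Ising spins.
A pinned vector spin can be rotated, and a rotation cannot be absorbed in the
signs of the bonds.
For vector spins we remove a site instead.

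We return to $\pm1$ bonds in zero field.
Let $\rmd\vu$ be the uniform probability measure on the unit sphere, and let $c$
be the first component of $\vu$. Define
\begin{equation}
\zeta(r)=\int\rme^{rc}\,\rmd\vu,\qquad
m(r)=\frac{\zeta'(r)}{\zeta(r)},\qquad
\kappa=1-m(6\beta)^2 .
\end{equation}
The function $m$ vanishes at $0$ and increases, since $m'$ is a variance.

\begin{lemma}[removal]
\label{lem:remove}
Let $\Lambda$ be a cubic lattice from which some sites may have been removed.
Let $v\in\Lambda$ have the set of neighbours $W$ in $\Lambda$, with $|W|=k$.
Let $\varphi$ be a bounded function of the spins that does not depend on the
bonds. For $B\subset W$ put
\begin{equation}
\varphi_B=\int\rmd\vu\;\varphi|_{\vS_v=\vu}
\prod_{w\in B}\sinh(\beta\vu\cdot\vS_w)
\prod_{w\in W\setminus B}\cosh(\beta\vu\cdot\vS_w).
\label{eq:phiB}
\end{equation}
Then
\begin{equation}
\av{\langle\varphi\rangle_\Lambda^2}\le\rme^{-k\kappa\beta^2/n}
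\sum_{B\subset W}\av{\langle\varphi_B\rangle_{\Lambda\setminus v}^2}.
\label{eq:remove}
\end{equation}
\end{lemma}

\pf
Integration over $\vS_v$ gives
\begin{equation}
\fl
\langle\varphi\rangle_\Lambda=\frac1{\cal D}\sum_{B\subset W}
\langle\varphi_B\rangle_{\Lambda\setminus v}\prod_{w\in B}J_{vw},
\qquad
{\cal D}=\Big\langle\int\rmd\vu\prod_{w\in W}
\rme^{\beta J_{vw}\vu\cdot\vS_w}\Big\rangle_{\Lambda\setminus v}.
\end{equation}
The averages $\langle\varphi_B\rangle_{\Lambda\setminus v}$ do not depend on the
bonds at $v$, and the products $\prod_{w\in B}J_{vw}$ are orthonormal.
It is thus enough to show that ${\cal D}\ge\rme^{k\kappa\beta^2/2n}$ for every
bond configuration.

No two sites of $W$ are adjacent.
Given all the other spins of $\Lambda\setminus v$, the spins in $W$ are
therefore independent.
Their densities are proportional to $\rme^{\vH_w\cdot\vS_w}$, with
$|\vH_w|\le5\beta$.
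(Pei \cite{pei} uses this property of the neighbours in a percolation
argument.)
Put $g(\vH)=\ln\zeta(|\vH|)$.
By Jensen's inequality, the conditional average of the integral in ${\cal D}$
is at least
\begin{equation}
\exp\sum_{w\in W}\int\rmd\vu\,
\{g(\vH_w+\beta J_{vw}\vu)-g(\vH_w)\}.
\label{eq:jensen}
\end{equation}
The Laplacian of $g$ is the total variance of a unit spin in the field $\vH$.
It equals $1-m(|\vH|)^2$, which is at least $\kappa$ for $|\vH|\le6\beta$.
Hence $g(\vH)-\kappa|\vH-\vH_w|^2/2n$ is subharmonic in the ball of radius
$\beta$ about $\vH_w$.
By the mean-value inequality, each integral in \eref{eq:jensen} is at least
$\kappa\beta^2/2n$.
\epf

\section{Results}
\label{sec:results}

The next three subsections prove the following statement.

\begin{theorem}
\label{th:main}
Let $T\ge2$ in the Ising model, $T\ge1.76$ in the XY model, or $T\ge1.37$ in the
Heisenberg model.
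Then the SG correlation decays exponentially with distance, with constants that
do not depend on the cubic lattice.
So does the CG correlation of the two vector models.
\end{theorem}

A ball of radius $r$ contains at most $(2r+1)^3$ sites.
The susceptibilities \eref{eq:chi} are therefore bounded in these ranges.
In particular, the three temperatures are upper bounds on $T_\mathrm{sg}$, and
the last two are also upper bounds on $T_\mathrm{cg}$.

\subsection{Ising model}

\begin{theorem}
\label{th:saw}
On any finite simple graph, with independent symmetric bonds and arbitrary
nonrandom fields,
\begin{equation}
\av{(\langle\sigma_i\sigma_j\rangle
-\langle\sigma_i\rangle\langle\sigma_j\rangle)^2}
\le\sum_{\omega:\,i\to j}\ \prod_{e\in\omega}x_e ,
\label{eq:saw}
\end{equation}
where the sum is over self-avoiding walks.
If all bonds are $\pm1$ and $\cosh4\beta\le5$, the weight $y$ may be used for
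every step whose new site is adjacent to at least two earlier sites of the walk.
\end{theorem}

\pf
The covariance equals $(1-\langle\sigma_i\rangle^2)O_{(i)}$, where $(i)$ is the
walk of length zero.
Its mean square is at most $\av{O_{(i)}^2}$.
We apply lemma~\ref{lem:pin} repeatedly, and stop a walk when it reaches $j$.
At that point $O_\omega=1$.
A walk that is trapped before reaching $j$ contributes zero.
The procedure ends because the graph is finite.
\epf

We now take a cubic lattice and $\beta\le1/2$.
Then $\cosh4\beta<5$, and $x_e=x=\tanh^2\beta$.
Summing \eref{eq:saw} over $j$ gives a sum over all self-avoiding walks from
$i$.
We bound it by a finite-memory count of the kind used by Fisher and Sykes
\cite{fishersykes}.
That is, we count all sequences of steps that neither reverse immediately nor
close a plaquette.

A \emph{U-turn} is a sequence of three steps
$\mathbf{a},\mathbf{b},-\mathbf{a}$ with $\mathbf{a}\perp\mathbf{b}$.
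Its last site is adjacent to its first one.
We give the weight $y$ to a step that completes a U-turn, and $x$ to every
other step.
A walk is of type S if it has one step or if its last two steps are equal.
It is of type U if it ends with a U-turn, and of type L otherwise.
The possible next steps are as follows.
\begin{itemize}
\item From type S, one step leads to S and four lead to L.
\item From type L, one leads to S, three to L and one to U.
\item From type U, one leads to S and three to L.
The fifth would close a plaquette.
\end{itemize}
The total weights of all continuations, including the empty one, thus obey
\begin{eqnarray}
F_\mathrm{S}=1+xF_\mathrm{S}+4xF_\mathrm{L},\nonumber\\
F_\mathrm{L}=1+xF_\mathrm{S}+3xF_\mathrm{L}+yF_\mathrm{U},\\
F_\mathrm{U}=1+xF_\mathrm{S}+3xF_\mathrm{L}.\nonumber
\end{eqnarray}
Suppose that
\begin{equation}
\Delta(x,y)=1-4x-x^2-3xy-x^2y>0 .
\end{equation}
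Then this system has the positive solution $F_\mathrm{U}=1/\Delta$,
$F_\mathrm{L}=(1+y)/\Delta$ and $F_\mathrm{S}=(1+x+xy)/\Delta$.
By induction on $l$, this solution bounds the weights of the continuations with
at most $l$ steps.
In zero field $\langle\sigma_i\rangle=0$, and so
\begin{equation}
\chi_\mathrm{sg}\le1+\frac{6x(1+x+xy)}{\Delta(x,y)} .
\label{eq:chiising}
\end{equation}

Both $x$ and $y$ increase with $\beta$.
For $\beta\le1/2$ we have $x<0.2136$ and $y<0.1451$. Hence
\begin{equation}
\Delta>1-0.8544-0.04563-0.09299-0.00663>0 .
\end{equation}
By continuity $\Delta(\lambda x,\lambda y)>0$ for some $\lambda>1$.
A walk from $i$ to $j$ has at least $|i-j|$ steps.
The same count with weights $\lambda x$ and $\lambda y$ therefore bounds
$\sum_j\lambda^{|i-j|}\av{\langle\sigma_i\sigma_j\rangle^2}$ uniformly in the
lattice.
This proves theorem~\ref{th:main} for the Ising model.

The argument applies to the connected correlation in any field.
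Thus a de Almeida--Thouless line, if there is one, cannot enter the region
$T\ge2$ either.

\subsection{Heisenberg model}

We first iterate lemma~\ref{lem:remove} for general $n$.
A \emph{monomial} is a finite product of factors $\vS_i\cdot\vS_j$ with
$i\ne j$. Repeated factors and the empty product are allowed.
Its modulus is at most $1$.
A site is \emph{odd} if its spin occurs an odd number of times in the product.
With independent fair signs $J_1,\dots,J_k$, define
\begin{equation}
a_k=\av{\zeta'\big(\beta(J_1+\cdots+J_k)\big)^2},\qquad
\rho_k=a_k\,\rme^{-k\kappa\beta^2/n}.
\end{equation}
Put $\rho=\max_{k\le5}\rho_k$ and $K=\max(1,\rho_6/\rho)$.

\begin{theorem}
\label{th:vector}
Let $\varphi$ be a monomial on a cubic lattice.
Suppose that its odd sites form two sets $A$ and $A'$ at distance $r\ge1$, and
that $|A|$ is odd. Then
\begin{equation}
\av{\langle\varphi\rangle^2}\le K^{|A|}\rho^{\,r}.
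\end{equation}
\end{theorem}

\pf
We apply lemma~\ref{lem:remove} at an odd site $v$, whose spin occurs $p$ times.
If $|B|$ is even, the integrand of \eref{eq:phiB} is odd in $\vu$ and
$\varphi_B=0$.
If $|B|$ is odd, we expand the hyperbolic functions in their power series, which
have nonnegative coefficients.
Each term is integrated by Wick's formula on the sphere,
\begin{equation}
\int\rmd\vu\prod_{s=1}^{2q}(\vu\cdot\mathbf{b}_s)
=\frac{\int c^{2q}\,\rmd\vu}{(2q-1)!!}
\sum_{\mathrm{pairings}}\ \prod_{\{s,s'\}}\mathbf{b}_s\cdot\mathbf{b}_{s'} .
\end{equation}
Factors $\vS_w\cdot\vS_w=1$ are dropped, which changes no parity.
Thus $\varphi_B$ is a combination of monomials with nonnegative coefficients.
Their odd sites are obtained from those of $\varphi$ by deleting $v$ and
changing the parity of each site of $B$.

The sum of the coefficients is found by setting all spins equal.
It is
\begin{equation}
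\fl
\int c^p\sinh^{|B|}(\beta c)\cosh^{k-|B|}(\beta c)\,\rmd\vu
\ \le\ \alpha_B\equiv
\int c\,\sinh^{|B|}(\beta c)\cosh^{k-|B|}(\beta c)\,\rmd\vu ,
\label{eq:alpha}
\end{equation}
because $p$ and $|B|$ are odd and $|c|\le1$.
The same definition gives $\alpha_B=0$ for even $|B|$.
Since $\zeta'(\beta\sum_wJ_{vw})=\sum_B\alpha_B\prod_{w\in B}J_{vw}$, we have
$\sum_B\alpha_B^2=a_k$.
Lemma~\ref{lem:remove} and the triangle inequality for the mean-square norm now
give
\begin{equation}
\av{\langle\varphi\rangle_\Lambda^2}
\le\rho_k\sup_{\varphi'}\av{\langle\varphi'\rangle_{\Lambda\setminus v}^2},
\label{eq:step}
\end{equation}
where $\varphi'$ runs over the monomials just described.
(For $k=0$ the left side is zero.)

We iterate \eref{eq:step}, always at an odd site outside $A'$.
After $s\le r-1$ steps, the odd sites outside $A'$ lie within distance $s$ of
$A$, and their number is odd.
Indeed, each of these steps deletes one odd site and changes the parity of an
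odd number of its neighbours, none of which is in $A'$.
So $r$ steps can be made.
An odd site outside $A\cup A'$ has already lost a neighbour, and hence has
$k\le5$.
A factor $\rho_6$ thus occurs at most $|A|$ times, and every other factor is at
most $\rho$.
The last monomial is bounded by $1$.
\epf

For $n=1$ the condition $a_k<1$ reads $\cosh^k2\beta<3$.
At large $k$ it becomes $\beta\sqrt k<\sqrt{(\ln3)/2}\approx0.741$, which is the
constant of \cite{pei}.

It remains to check that $\rho<1$ on a whole interval $0<\beta\le\beta_0$.
The formula $a_k=\sum_B\alpha_B^2$ shows that $a_k$ increases with $k$, and that
$a_k/\beta^2$ increases with $\beta$.
Hence $\rho_k\le a_4(\beta_0)$ for $k\le4$.
Next choose $\kappa_0>0$ with $\kappa_0\le1-m(6\beta_0)^2$ and
$5\kappa_0\beta_0^2/n\le1$.
On our interval $\kappa\ge\kappa_0$, and $\beta^2\rme^{-5\kappa_0\beta^2/n}$ is
increasing. Therefore
\begin{equation}
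\rho\le\max\left\{a_4(\beta_0),\
a_5(\beta_0)\,\rme^{-5\kappa_0\beta_0^2/n}\right\},
\label{eq:criterion}
\end{equation}
where
\begin{eqnarray}
a_4(\beta)=\{4\zeta'(2\beta)^2+\zeta'(4\beta)^2\}/8,\\
a_5(\beta)=\{10\zeta'(\beta)^2+5\zeta'(3\beta)^2+\zeta'(5\beta)^2\}/16 .
\end{eqnarray}

\begin{table}[ht]
\centering
\caption{Upper bounds on the function values that enter \eref{eq:criterion}.
They follow from the power series of $\zeta(r)=\sinh r/r$ (Heisenberg) and of
the modified Bessel function $\zeta(r)=I_0(r)$ (XY).}
\begin{tabular}{lc|cccccc}
\hline
Model&$\beta_0$&$\zeta'(\beta_0)$&$\zeta'(2\beta_0)$&$\zeta'(3\beta_0)$
&$\zeta'(4\beta_0)$&$\zeta'(5\beta_0)$&$m(6\beta_0)$\\
\hline
Heisenberg&0.73&0.257&0.599&1.146&2.101&3.832&0.773\\
XY&0.57&0.297&0.668&1.209&2.060&3.454&0.837\\
\hline
\end{tabular}
\label{tab:values}
\end{table}

In the Heisenberg model we take $\beta_0=0.73>1/1.37$.
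By \tref{tab:values} we may choose $\kappa_0=0.402$. We obtain
\begin{equation}
a_4(\beta_0)<0.74,\qquad a_5(\beta_0)<1.370,\qquad
\rme^{5\kappa_0\beta_0^2/3}>1.428 .
\end{equation}
Thus $\rho<0.96$ for every $T\ge1.37$.
Theorem~\ref{th:vector} with $A=\{i\}$ and $A'=\{j\}$ gives
\begin{equation}
\av{\langle\vS_i\cdot\vS_j\rangle^2}\le K\rho^{|i-j|}.
\label{eq:sgdecay}
\end{equation}

The chirality is covered by the same theorem.
Let the rows $P$ and $Q$ be at distance $r\ge1$.
The product $C_PC_Q$ of two triple products is the determinant of the
$3\times3$ matrix of inner products.
It is a signed sum of six monomials, each with $A=P$ and $A'=Q$.
Hence $\av{\langle C_PC_Q\rangle^2}\le36K^3\rho^{\,r}$.
This proves theorem~\ref{th:main} for the Heisenberg model.

\subsection{XY model}

We take $\beta_0=0.57>1/1.76$.
By \tref{tab:values} we may choose $\kappa_0=0.299$. We obtain
\begin{equation}
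a_4(\beta_0)<0.76,\qquad a_5(\beta_0)<1.258,\qquad
\rme^{5\kappa_0\beta_0^2/2}>1.274 .
\end{equation}
Thus \eref{eq:sgdecay} holds with $\rho<0.99$ for every $T\ge1.76$.

The vector chirality needs a separate argument, because each of its terms
contains an even number of spins.
Let the plaquettes $P$ and $Q$ be at distance $r\ge1$.
The product $C_PC_Q$ is a sum of sixteen terms $\sin(\theta_j-\theta_i)\Psi$,
with coefficients of modulus $1/8$.
Here $ij$ is a bond of $P$, and $\Psi$ is the sine of the angle difference on a
bond of $Q$.
In place of monomials we use the observables
\begin{equation}
\varphi=\sin\Big(\sum_w\ell_w\theta_w\Big)\Psi ,
\label{eq:sine}
\end{equation}
with integers $\ell_w$.
If all $\ell_w$ vanish, then $\varphi=0$.

We apply lemma~\ref{lem:remove} at a site $v\notin Q$ with $\ell_v\ne0$.
The function $\sinh(\beta\cos\theta)$ equals
$\sum_pI_p(\beta)\rme^{\rmi p\theta}$ summed over odd integers $p$.
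The sum over even $p$ gives $\cosh(\beta\cos\theta)$.
All the coefficients $I_p(\beta)$ are positive.
We write the sine in \eref{eq:sine} as an imaginary part and integrate over
$\theta_v$.
Then $\varphi_B$ becomes a combination of observables \eref{eq:sine}, in which
the integers have changed only at $v$ and its neighbours.
The coefficients are nonnegative, and their sum is
\begin{equation}
\tilde\alpha_B=\int_0^{2\pi}\frac{\rmd\theta}{2\pi}\cos(\ell_v\theta)
\sinh^{|B|}(\beta\cos\theta)\cosh^{k-|B|}(\beta\cos\theta).
\end{equation}
Orthogonality of the products of signs gives
\begin{equation}
\sum_B\tilde\alpha_B^2
=\av{I_{\ell_v}\big(\beta(J_1+\cdots+J_k)\big)^2}\le a_k ,
\end{equation}
since $\zeta'=I_1$ and $|I_\ell|\le|I_1|$ on the real line for every integer
$\ell\ne0$.
So \eref{eq:step} holds for this class of observables as well.

After $s$ steps the nonzero integers lie within distance $s$ of $\{i,j\}$.
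We can therefore make $r$ steps, unless the observable vanishes earlier.
Only the sites $i$ and $j$ can have $k=6$ when they are removed.
Each of the sixteen terms thus has a thermal average of mean square at most
$K^2\rho^{\,r}$.
It follows that $\av{\langle C_PC_Q\rangle^2}\le4K^2\rho^{\,r}$.
The proof of theorem~\ref{th:main} is complete.

\subsection{Sharpness of the Ising bound}

On a tree in zero field, \eref{eq:saw} is an equality.
On a graph of maximal degree $D$ there are at most $D(D-1)^{l-1}$ self-avoiding
walks of length $l$ from a site.
For $\pm1$ bonds we therefore have
\begin{equation}
\chi_\mathrm{sg}\le\frac{1+x}{1-(D-1)x}
\qquad\mbox{if}\quad(D-1)x<1 .
\end{equation}
The right side is the paramagnetic susceptibility of the Bethe lattice.

The bound is also optimal for hypercubic lattices as $d\to\infty$.
Consider periodic lattices of side $L\ge3$, and put $\beta=b/\sqrt{2d}$.
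Since $2dx\le b^2$, theorem~\ref{th:saw} gives
\begin{equation}
\chi_\mathrm{sg}\le\frac1{1-b^2}\qquad\mbox{for all $b<1$, $d$ and $L$.}
\label{eq:highd}
\end{equation}
We show that no bound uniform in $d$ holds on an interval
$0<\beta\le b/\sqrt{2d}$ with $b>1$.

Two published results are needed.
Let $Z$ be the partition function at $\beta=b/\sqrt{2d}$.
First, $N^{-1}\av{\ln Z}$ converges as $d\to\infty$, uniformly in $L$, to the
corresponding quantity $P_\mathrm{SK}(b)$ of the Sherrington--Kirkpatrick model
(theorem 1.1 and proposition 6.1 of \cite{mmp}).
Second, $P_\mathrm{SK}(b)<\ln2+b^2/4$ for $b>1$ \cite{comets}.

For a bond $ij$ write $\langle\sigma_i\sigma_j\rangle=\tanh(H+\beta J_{ij})$,
where $H$ does not depend on $J_{ij}$.
Let $G=\av{\langle\sigma_i\sigma_j\rangle^2}$, which is the same for all bonds.
The derivative of $\tanh^2$ has modulus less than $1$. Hence
\begin{equation}
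\fl
\frac1N\frac{\partial}{\partial\beta}\av{\ln Z}
=\frac d2\int_{-\beta}^{\beta}\av{1-\tanh^2(H+s)}\rmd s
\ge d\beta(1-G-\beta).
\end{equation}
Let $G_{\max}$ be the supremum of $G$ over the interval.
Integration up to $\beta=b/\sqrt{2d}$ gives
\begin{equation}
\frac1N\av{\ln Z}\ge\ln2+\frac{b^2}{4}
\Big(1-G_{\max}-\frac b{\sqrt{2d}}\Big).
\end{equation}
For $b>1$ the two quoted results imply $\liminf_{d\to\infty}G_{\max}>0$.
Since $\chi_\mathrm{sg}\ge2dG$, the supremum of $\chi_\mathrm{sg}$ over the
interval diverges with $d$.
The range $b<1$ in \eref{eq:highd} therefore cannot be replaced by $b<b_0$ with
any $b_0>1$.

\section{Summary}
\label{sec:summary}

We have proved upper bounds on the SG transition temperatures of the
three-dimensional $\pm J$ Ising, XY and Heisenberg models.
In the vector models they bound the CG transition temperatures too, so they hold
whether or not spin and chirality decouple.
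\Tref{tab:summary} compares them with earlier work.
Each bound is below the numerically known Curie temperature of the corresponding
ferromagnet.

The Ising result rests on a self-avoiding-walk inequality that holds for every
graph, every symmetric bond distribution and every nonrandom field.
It is exact on trees in zero field, and its threshold is optimal in the limit of
high dimensions.

A large gap remains in three dimensions.
The bounds exceed the numerical estimates by factors of about $1.8$ (Ising),
$4$ (XY) and $7$ (Heisenberg).
At each step we assumed the least favourable state of the surrounding spins,
and this discards most of the effect of frustration.
We have not shown that $T_\mathrm{sg}>0$ in any of the models.
The weak universality proposed in \cite{ney} is neither proved nor disproved.

\begin{table}[ht]
\centering
\caption{Rigorous upper bounds on $T_\mathrm{sg}$ of the three-dimensional
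$\pm J$ models, and numerical values from the literature.
$T_\mathrm{C}$ is the Curie temperature of the ferromagnet.
The dash means that we know of no earlier bound at or below $T_\mathrm{C}$.}
\begin{tabular}{llll}
\hline
&Ising&XY&Heisenberg\\
\hline
Rigorous bounds\\
Present work&$2$&$1.76$&$1.37$\\
Earlier work&$\approx3.3$ \cite{pei}&$T_\mathrm{C}$ \cite{ginibre}&---\\
\hline
Numerical values\\
$T_\mathrm{C}$, Ref. \cite{deng}&$4.51$&$2.20$&$1.44$\\
$T_\mathrm{sg}$, Ref. \cite{ney}&$1.17(4)$&$0.43(3)$&$0.20(2)$\\
$T_\mathrm{sg}$, Ref. \cite{janus}&$1.1019(29)$&&\\
\hline
\end{tabular}
\label{tab:summary}
\end{table}

\end{document}
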